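\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1:}\\[0.5ex]}

\title{\bf Integrating out Neurons:\\ A Gaussian Bound for Boltzmann Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integrating out hidden neurons of a Boltzmann machine produces couplings of all orders, which are usually studied by expanding in the inverse temperature $\beta$. We give a bound that needs no expansion. Suppose the matrix $T$ with entries $\tanh(\beta w_{ij})$ has largest eigenvalue below one, the biases and the signs of the weights being arbitrary. We prove that every observable is dominated by a linear observable of a Gaussian model on the same graph: the two have the same variance and, whichever neurons are integrated out, the Gaussian one retains at least as much of it. If $T$ has operator norm $\kappa<1$, it follows that arbitrary observables at distance $r$ have correlation at most $1/\cosh(r/\xi_0)$, where $\cosh(1/\xi_0)=1/\kappa$. This is optimal for every $r$ and $\kappa$. The effective couplings decay at least at the same rate. For a restricted Boltzmann machine of any size, alternating sampling has a relaxation time of at most $1/(1-\kappa^2)$ sweeps, which is again optimal. The comparison extends to interactions of any order and contains the single-site spectral gap of Guo, Spielman and Zhang as a special case.
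\end{abstract}

\tableofcontents

\section{Introduction}

Summing over the hidden neurons of a restricted Boltzmann machine (RBM) can be viewed as a renormalization group (RG) transformation \cite{MS}. In the lecture notes \cite{Hohm} this sum is carried out and then expanded for small $\beta$. The leading term is a spin glass for the visible neurons with weights $\beta ww^{\top}$, just as if the hidden neurons were Gaussian. The higher terms are not estimated, and neither is the time the machine needs to reach equilibrium. Our goal is to show that the Gaussian picture gives a rigorous upper bound, valid to all orders in $\beta$ and for any choice of neurons to be integrated out. It holds up to a temperature threshold that cannot be improved in the worst case.

Three groups of earlier results are relevant. First, coupling arguments of Dobrushin type bound correlations and equilibration times through the absolute values of the weights \cite{DGJ,Tosh}. They cannot see cancellations between weights of opposite sign. Further results are available for RBMs with equal or positive weights \cite{Kwon,FGY}, and for lattice models with strong mixing properties \cite{Peyre}. Second, spectral methods do see the cancellations. They originally required the spectrum of $\beta w$ to fit into an interval of length less than one \cite{BB,EKZ}, and block updates were treated by such methods in \cite{CCP}. For an RBM this condition reads $\beta\|w\|<\frac12$. Third, and closest to our work, the range has recently been extended for single-site updates \cite{Wang,GSZ}. Guo, Spielman and Zhang \cite{GSZ} used Lorentzian polynomials to prove that updating a randomly chosen one of $N$ spins has spectral gap at least $(1-\lambda_{\max}(T))/N$, where $T_{ij}=\tanh(\beta w_{ij})$. They also obtained a subgaussian bound for linear observables.

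These last results do not give the optimal constants for operations on many neurons at once, such as an RG step or the update of an entire layer. The comparison of \cite{GKZ} turns the single-site gap into a relaxation time of order $N$ sweeps for an RBM. The general theorem of \cite{GP} removes the dependence on $N$, but its constant depends on a lower bound for the one-site probabilities, and hence on the biases. We obtain the optimal worst-case constant, for arbitrary biases, from a single inequality that covers all subsets of neurons.

The structure of this paper is as follows. In sec.~2 we linearize the RG step and work it out for a Gaussian model. Sec.~3 contains the main result, Theorem~\ref{main}. As in the Helffer--Sj\"ostrand method for continuous spins \cite{HS}, the proof writes an observable as the image of a Laplace-type operator. It then considers two spins at a time, following the Bochner method of \cite{BCDP,Wang}. We use square-root flip rates, which were also employed in \cite{EHMT}. With these rates the two-spin step is an exact identity, and the sign of its remainder allows us to control all subsets simultaneously. In sec.~4 we derive the optimal decay of correlations and bound the effective couplings. In sec.~5 we turn to RBMs and their learning rule. We close in sec.~6 with the limitations of the method.

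\section{Integrating out Neurons}

In this section we set up the notation and collect the Gaussian formulas with which the Boltzmann machine will be compared.

\subsection{The Linearized RG Step}

We consider $N$ neurons $\sigma_i=\pm1$ with the distribution $P(\sigma)=\frac1Z e^{-\beta E(\sigma)}$, and we write $\langle\,\cdot\,\rangle$ for expectation values. The energy may be any real function. The main example is the Boltzmann machine,
\begin{equation}\label{BM}
E(\sigma)=-\frac12\sum_{i,j}w_{ij}\sigma_i\sigma_j-\sum_i b_i\sigma_i\;,\qquad w_{ij}=w_{ji}\;,\quad w_{ii}=0\;.
\end{equation}
Let us keep a subset $B$ of the neurons and sum over its complement $C$. The effective energy is defined by
\begin{equation}\label{Eeff}
e^{-\beta E'(\sigma_B)}:=\sum_{\sigma_C}e^{-\beta E(\sigma_B,\sigma_C)}\;.
\end{equation}
If we perturb $E\to E+\epsilon f$ by an observable $f$, then to first order $E'\to E'+\epsilon\,\R_Bf$, where
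\begin{equation}
\R_Bf:=\langle f\,|\,\sigma_B\rangle
\end{equation}
is the conditional expectation value. Thus $\R_B$ is the linearized RG step, without any rescaling of lengths. It is also the orthogonal projection onto the functions of $\sigma_B$ for the inner product $\langle ff'\rangle$, and so it cannot increase the variance.

The \textit{maximal correlation} $\rho(A,B)\geq0$ of two sets of neurons measures how much of the variance can survive:
\begin{equation}\label{rho}
\rho(A,B)^2:=\max_{f}\frac{\Var(\R_Bf)}{\Var f}\;,
\end{equation}
where $f$ runs over the non-constant functions of $\sigma_A$. By the Cauchy--Schwarz inequality, $\rho(A,B)$ is the smallest number such that $|\Cov(f,f')|\leq\rho(A,B)\sqrt{\Var f\,\Var f'}$ for all $f(\sigma_A)$ and $f'(\sigma_B)$.

\head{The spectral condition}
Every observable can be written as $f=\bar f+\sigma_i\,\partial_if$, where neither $\bar f$ nor
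\begin{equation}
\partial_if:=\tfrac12\big(f|_{\sigma_i=+1}-f|_{\sigma_i=-1}\big)
\end{equation}
depends on $\sigma_i$. We define
\begin{equation}
K_{ij}(\sigma):=-\beta\,\partial_i\partial_jE(\sigma)\;,\qquad T_{ij}(\sigma):=\tanh K_{ij}(\sigma)\;.
\end{equation}
These matrices are symmetric and have zero diagonal. We call $i$ and $j$ \textit{neighbors} if $K_{ij}$ does not vanish identically, and we measure distances in the resulting graph. Our only assumption is that for some numbers $\lambda_-<0<\lambda_+<1$,
\begin{equation}\label{cond}
\text{all eigenvalues of $T(\sigma)$ lie in $[\lambda_-,\lambda_+]$, for every $\sigma$.}
\end{equation}
For the Boltzmann machine (\ref{BM}) the matrix $T_{ij}=\tanh(\beta w_{ij})$ is constant and independent of the biases. In this case (\ref{cond}) can be satisfied precisely when $\lambda_{\max}(T)<1$, which is the condition of \cite{GSZ}.

\subsection{The Gaussian Model}

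Let $S$ be a symmetric matrix with zero diagonal and all eigenvalues below one. The \textit{Gaussian model with couplings $S$} has real variables $\varphi_1,\ldots,\varphi_N$ with density proportional to
\begin{equation}
\exp\big(-\tfrac12\varphi^{\top}Q\varphi\big)\;,\qquad Q:={\bf 1}-S\;.
\end{equation}
We again write $\R_B$ for the conditional expectation value, now given $\varphi_B$. For a linear observable $\ell=a\cdot\varphi$ we set $\theta:=Q^{-1}a$, so that
\begin{equation}\label{G0}
\Var\ell=a^{\top}Q^{-1}a=\theta^{\top}Q\,\theta\;.
\end{equation}
We will need three expressions for the variance that survives the RG step:
\begin{align}
\Var(\R_B\ell)&=\max_{a'\neq0,\;a'_C=0}\ \frac{(a^{\top}Q^{-1}a')^2}{a'^{\top}Q^{-1}a'}\label{G1}\\
&=\min_{\eta:\ \eta_B=\theta_B}\ \eta^{\top}Q\,\eta\label{G2}\\
&=\Var\ell-a_C^{\top}(Q_{CC})^{-1}a_C\;.\label{G3}
\end{align}
The first holds because, for Gaussian variables, $\R_B\ell$ is the orthogonal projection of $\ell$ onto the linear span of the $\varphi_j$ with $j\in B$. For the second, note that $\langle(Q\varphi)_i\varphi_j\rangle=\delta_{ij}$. Among linear observables, the orthogonal complement of this span is therefore spanned by the $(Q\varphi)_i$ with $i\in C$. The squared distance of $\ell=\theta\cdot Q\varphi$ from the complement is (\ref{G2}). The third holds because $\varphi_C$, given $\varphi_B$, has covariance matrix $(Q_{CC})^{-1}$.

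\section{The Gaussian Comparison}

We now state the main result and prove it in three steps.

\begin{theorem}\label{main}
Assume (\ref{cond}), and let $f$ be any observable. Then there are observables $z_1,\ldots,z_N$ with $\langle z_i^2\rangle\leq1$ and a vector $a\in\mathbb{R}^N$ such that the couplings
\begin{equation}\label{S}
S_{ij}:=\langle T_{ij}\,z_iz_j\rangle
\end{equation}
and the observable $\ell=a\cdot\varphi$ of the Gaussian model with these couplings have the following properties:
\begin{itemize}
\item[i)] The eigenvalues of $S$ lie in $[\lambda_-,\lambda_+]$, and $S_{ij}=0$ unless $i$ and $j$ are neighbors.
\item[ii)] If $f$ does not depend on $\sigma_i$, then $a_i=0$.
\item[iii)] $\Var\ell=\Var f$.
\item[iv)] $\Var(\R_Bf)\leq\Var(\R_B\ell)$ for every subset $B$ of the neurons.
\end{itemize}
\end{theorem}

The Gaussian model depends on $f$ but not on $B$. For a Boltzmann machine its couplings are $\tanh(\beta w_{ij})$ multiplied by a factor $\langle z_iz_j\rangle\in[-1,1]$.\footnote{This factor cannot be omitted. Take a frustrated plaquette with $T_{12}=T_{23}=T_{34}=-T_{14}=t$ and $0<2t^2<1$. Then $({\bf 1}-T)^{-1}=({\bf 1}+T)/(1-2t^2)$, so for $S=T$ the variables $\varphi_1$ and $\varphi_3$ would be independent. A large bias on neuron 4, however, freezes it and leaves a chain in which $\sigma_1$ and $\sigma_3$ are correlated.}

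\subsection{Decomposing an Observable}

Subtracting a constant, we may assume $\langle f\rangle=0$. We introduce the positive observables
\begin{equation}
\gamma_i:=e^{\beta\sigma_i\partial_iE}\;.
\end{equation}
Writing $E=\bar E+\sigma_i\partial_iE$, we see that $P\gamma_i=\frac1Ze^{-\beta\bar E}$ does not depend on $\sigma_i$. For any two observables $u$ and $\psi$, the sum over $\sigma_i$ therefore gives
\begin{equation}\label{parts}
\big\langle\sigma_i\gamma_i\,(\partial_iu)\,\psi\big\rangle=\big\langle\gamma_i\,(\partial_iu)(\partial_i\psi)\big\rangle\;.
\end{equation}
It follows that the operator $Lu:=\sum_i\sigma_i\gamma_i\,\partial_iu$ is symmetric and that $\langle u\,Lu\rangle=\sum_i\langle\gamma_i(\partial_iu)^2\rangle$. Its kernel thus consists of the constants, and its range consists of all observables with zero mean. We can therefore choose $u$ with $Lu=f$, which we write as
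\begin{equation}\label{decomp}
f=\sum_iX_i\;,\qquad X_i:=\sigma_ig_i\;,\qquad g_i:=\gamma_i\,\partial_iu\;.
\end{equation}
By (\ref{parts}), $X_i$ is orthogonal to every observable that does not depend on $\sigma_i$. In particular,
\begin{equation}\label{kill}
\R_BX_i=0\qquad\text{for } i\notin B\;.
\end{equation}

\subsection{Two Neurons at a Time}

Next we compute the inner products of the $X_i$. On the diagonal we have $\langle X_i^2\rangle=\langle g_i^2\rangle$. For $i\neq j$ the claim is that
\begin{equation}\label{pair}
\langle X_iX_j\rangle=-\langle T_{ij}\,g_ig_j\rangle+H_{ij}\qquad\text{with}\qquad H_{ij}=H_{ji}\geq0\;.
\end{equation}
To prove this we fix all other neurons and abbreviate $x=\sigma_i$, $y=\sigma_j$. We can then write
\begin{equation}\label{twospin}
-\beta E=k_0+k_1x+k_2y+Kxy\;,\qquad u=u_0+u_1x+u_2y+u_{12}xy\;,
\end{equation}
where $K=K_{ij}$ and all coefficients depend only on the fixed neurons. Since $\gamma_i=e^{-x(k_1+Ky)}$ and $\gamma_j=e^{-y(k_2+Kx)}$, the fields $k_1$ and $k_2$ cancel in the product
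\begin{equation}
P\gamma_i\gamma_j=\frac{e^{k_0}}{Z}\,e^{-Kxy}\;.
\end{equation}
Moreover, $(xy)^2=1$ implies
\begin{equation}
e^{-Kxy}\,(xy+\tanh K)=xy\,e^{-Kxy}\,(1+xy\tanh K)=\frac{xy}{\cosh K}\;.
\end{equation}
Using both relations together with $X_iX_j=xy\,g_ig_j$, we obtain
\begin{equation}
\begin{split}
\sum_{x,y=\pm1}P\,\big(X_iX_j+T_{ij}g_ig_j\big)&=\frac{e^{k_0}}{Z\cosh K}\sum_{x,y=\pm1}xy\,(u_1+u_{12}y)(u_2+u_{12}x)\\
&=\frac{4e^{k_0}}{Z\cosh K}\,u_{12}^2\ \geq\ 0\;.
\end{split}
\end{equation}
Summing over the other neurons proves (\ref{pair}).

\subsection{Constructing the Gaussian Model}

The remainder $H_{ij}$ can connect neurons that are far apart. Because it is non-negative, however, we can move it onto the diagonal. We define the symmetric matrix $M$ by
\begin{equation}
M_{ii}:=\langle g_i^2\rangle+\sum_{j\neq i}H_{ij}\;,\qquad M_{ij}:=-\langle T_{ij}g_ig_j\rangle\quad(i\neq j)\;.
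\end{equation}
By (\ref{decomp}) and (\ref{pair}) its row sums are
\begin{equation}\label{rows}
\sum_jM_{ij}=\sum_j\langle X_iX_j\rangle=\langle X_if\rangle\;,
\end{equation}
and for any real numbers $s_1,\ldots,s_N$ we have
\begin{equation}\label{key}
\Big\langle\Big(\sum_is_iX_i\Big)^2\Big\rangle=s^{\top}Ms-\sum_{i<j}H_{ij}(s_i-s_j)^2\ \leq\ s^{\top}Ms\;.
\end{equation}

We now set $\theta_i:=\sqrt{M_{ii}}$ and $z_i:=g_i/\theta_i$. If $\theta_i=0$, then $g_i$ vanishes identically, and we set $z_i:=0$. In either case $\langle z_i^2\rangle\leq1$. With $S$ given by (\ref{S}) and $Q={\bf 1}-S$ we have
\begin{equation}\label{MQ}
M_{ij}=\theta_i\,Q_{ij}\,\theta_j\;.
\end{equation}
Finally we define $a:=Q\theta$. Let us verify the four properties.

\begin{itemize}
\item[i)] For $y\in\mathbb{R}^N$, condition (\ref{cond}) and $\lambda_+>0$ give
\begin{equation}
y^{\top}Sy=\Big\langle\sum_{i,j}T_{ij}\,(y_iz_i)(y_jz_j)\Big\rangle\leq\lambda_+\sum_iy_i^2\langle z_i^2\rangle\leq\lambda_+|y|^2\;.
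\end{equation}
The lower bound follows in the same way from $\lambda_-<0$. In particular $Q$ is positive definite, so the Gaussian model exists. The statement about neighbors is immediate from (\ref{S}).

\item[ii)] By (\ref{rows}) and (\ref{MQ}) we have $\theta_ia_i=\langle X_if\rangle$, which vanishes if $f$ does not depend on $\sigma_i$. This gives $a_i=0$ if $\theta_i>0$. If $\theta_i=0$, the $i$-th row of $S$ is zero and $a_i=\theta_i=0$.

\item[iii)] By (\ref{G0}), (\ref{MQ}) and (\ref{rows}), $\Var\ell=\sum_{i,j}M_{ij}=\langle f^2\rangle$.

\item[iv)] Let $\eta$ be any vector with $\eta_B=\theta_B$. Set $s_i:=\eta_i/\theta_i$ if $\theta_i>0$, and $s_i:=1$ otherwise. Then $s_i=1$ for all $i\in B$, so that (\ref{kill}) implies $\R_Bf=\R_B\sum_is_iX_i$. Since $\R_B$ is an orthogonal projection, (\ref{key}) and (\ref{MQ}) yield
\begin{equation}
\Var(\R_Bf)\leq s^{\top}Ms=\eta^{\top}Q\eta-\sum_{i:\,\theta_i=0}\eta_i^2\leq\eta^{\top}Q\eta\;.
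\end{equation}
Minimizing over $\eta$ and using (\ref{G2}) gives the claim.
\end{itemize}
This completes the proof of Theorem~\ref{main}.

\section{Correlation Length and Effective Couplings}

Theorem~\ref{main} reduces questions about arbitrary observables to linear algebra. In this section we apply it to neurons that are far apart.

\subsection{Decay of Correlations}

We define a length $\xi_0>0$ by
\begin{equation}\label{xi}
\cosh\frac1{\xi_0}:=\frac{2-\lambda_+-\lambda_-}{\lambda_+-\lambda_-}\;.
\end{equation}
If the operator norm of $T(\sigma)$ is at most $\kappa\in(0,1)$ for all $\sigma$, we may take $\lambda_\pm=\pm\kappa$. Then (\ref{xi}) becomes $\cosh(1/\xi_0)=1/\kappa$.

\begin{theorem}\label{decay}
Assume (\ref{cond}). If the sets $A$ and $B$ are at distance at least $r\geq1$, then
\begin{equation}\label{decaybound}
\rho(A,B)\leq\frac{1}{\cosh(r/\xi_0)}\;.
\end{equation}
\end{theorem}

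To prove this we apply Theorem~\ref{main} to a function $f(\sigma_A)$. By ii) the vector $a$ is supported on $A$. For the Gaussian model we use polynomial approximation, as in the theory of inverses of band matrices \cite{DMS}. Let $C_r$ be the Chebyshev polynomial of degree $r$, which obeys $C_r(\cosh y)=\cosh(ry)$ and $|C_r|\leq1$ on $[-1,1]$. We set
\begin{equation}
q(x):=\frac{1}{\cosh(r/\xi_0)}\;C_r\Big(\frac{2x-\lambda_+-\lambda_-}{\lambda_+-\lambda_-}\Big)\;.
\end{equation}
By i) we have $\|q(S)\|\leq1/\cosh(r/\xi_0)$. By (\ref{xi}) we have $q(1)=1$, so $p(x):=(1-q(x))/(1-x)$ is a polynomial of degree $r-1$. Since $S$ only connects neighbors, $a^{\top}p(S)\,a'=0$ for every $a'$ supported on $B$. Hence
\begin{equation}
a^{\top}Q^{-1}a'=a^{\top}\big(Q^{-1}-p(S)\big)a'=(Q^{-1/2}a)^{\top}\,q(S)\,(Q^{-1/2}a')\;.
\end{equation}
Inserting this into (\ref{G1}) gives $\Var(\R_B\ell)\leq\Var\ell/\cosh^2(r/\xi_0)$. Properties iii) and iv) transfer this inequality to $f$, which proves (\ref{decaybound}).

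In particular, the connected two-point function of neurons at distance $r$ is bounded by $2e^{-r/\xi_0}$. The correlation length, measured in graph distance, therefore obeys
\begin{equation}
\xi\leq\xi_0\;,\qquad\text{where}\qquad \xi_0\sim\frac{1}{\sqrt{2(1-\kappa)}}\quad\text{as }\kappa\to1\;.
\end{equation}
The bound has the mean-field exponent $\frac12$. It has no prefactor that grows with the sizes of $A$ and $B$.

\head{Frustration}
As an example, take a finite part of the lattice $\mathbb{Z}^D$ and give the edge from $x$ to $x+e_\mu$ the weight $J(-1)^{x_1+\cdots+x_{\mu-1}}$, where $J>0$. Every plaquette is then frustrated. On the infinite lattice the signed adjacency operators of the $D$ directions anticommute, and each has norm $2$. Their sum thus has norm at most $2\sqrt D$, and restricting to a finite set cannot increase the norm. Theorem~\ref{decay} therefore applies for $2\sqrt D\tanh(\beta J)<1$, with arbitrary biases. Replacing the weights by their absolute values would require $2D\tanh(\beta J)<1$.

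\subsection{Optimality}\label{optimal}

The claim is now that (\ref{decaybound}), with $\cosh(1/\xi_0)=1/\kappa$, cannot be improved for any $r\geq1$ and $0<\kappa<1$.

We first exhibit a Gaussian model that attains it. Consider a chain with sites $k=0,\ldots,r$, and let $\nu_k$ be the number of neighbors of $k$. We set $S_{kl}:=\kappa/\sqrt{\nu_k\nu_l}$ for $|k-l|=1$, and $S_{kl}:=0$ otherwise. The symmetric matrix $S/\kappa$ is similar to the transition matrix of the random walk on the chain, so $\|S\|=\kappa$. The vector
\begin{equation}
y_k:=\sqrt{\nu_k}\,\cosh\frac{r-k}{\xi_0}
\end{equation}
obeys $(Qy)_k=0$ for $k=1,\ldots,r$, by the addition formula for $\cosh$ and $\kappa\cosh(1/\xi_0)=1$. It is therefore proportional to the column $(Q^{-1})_{k0}$. Reflection symmetry gives $(Q^{-1})_{00}=(Q^{-1})_{rr}$, so the correlation coefficient of $\varphi_0$ and $\varphi_r$ is
\begin{equation}\label{chain}
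\frac{(Q^{-1})_{r0}}{(Q^{-1})_{00}}=\frac{y_r}{y_0}=\frac1{\cosh(r/\xi_0)}\;.
\end{equation}

Next we replace each site by a layer of $m$ neurons with zero bias. Between any neuron of layer $k$ and any neuron of layer $l$ we put the weight determined by $\tanh(\beta w)=S_{kl}/m$. This is a deep Boltzmann machine whose matrix $T$ has the same non-zero eigenvalues as $S$, so $\|T\|=\kappa$. Its first and last layers are at distance $r$. We show in appendix~\ref{limit} that the covariance matrix of the rescaled layer magnetizations converges to $Q^{-1}$ as $m\to\infty$. By (\ref{chain}), the maximal correlation of the outer layers converges to the bound (\ref{decaybound}).

Letting $\kappa\to1$ in this example also shows that the threshold is optimal. Under the condition $\|T\|\leq1$ alone, the maximal correlation can be arbitrarily close to one at any distance.

\subsection{Effective Couplings}

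We return to the full, nonlinear RG step (\ref{Eeff}). The effective energy has a unique expansion
\begin{equation}
-\beta E'(\sigma_B)=\sum_{I\subseteq B}J_I\prod_{k\in I}\sigma_k\;.
\end{equation}
It is known that effective interactions can fail to be local \cite{EFS}. Under the spectral condition we can bound all orders at once.

\begin{theorem}\label{couplings}
Assume (\ref{cond}). Let $i\neq j$ be neurons in $B$, and suppose that every path from $i$ to $j$ whose interior lies in $C$ has length at least $r\geq1$. Then $K'_{ij}:=-\beta\,\partial_i\partial_jE'$ obeys
\begin{equation}\label{Kbound}
|\tanh K'_{ij}(\sigma_B)|\leq\frac1{\cosh(r/\xi_0)}\quad\text{for all $\sigma_B$}\;,\qquad\text{and}\qquad
\sum_{I\ni i,j}J_I^2\leq\Big(\ln\coth\frac r{2\xi_0}\Big)^2\;.
\end{equation}
\end{theorem}

For the proof we fix the neurons of $B$ other than $i$ and $j$. As in (\ref{twospin}),
\begin{equation}
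-\beta E'=k'_0+k'_1\sigma_i+k'_2\sigma_j+K'_{ij}\sigma_i\sigma_j\;.
\end{equation}
Now consider the system on $C\cup\{i,j\}$ whose energy is given by $-\beta E-k'_1\sigma_i-k'_2\sigma_j$. Linear terms do not affect $T$, so its matrix $T$ is a principal submatrix of the original one and again obeys (\ref{cond}). In this system $i$ and $j$ are at distance at least $r$. Summing over $C$ leaves a distribution proportional to $e^{K'_{ij}\sigma_i\sigma_j}$, in which the two neurons have correlation coefficient $\tanh K'_{ij}$. Theorem~\ref{decay} thus gives the first inequality. For the second we note that
\begin{equation}
K'_{ij}=\sum_{I\ni i,j}J_I\prod_{k\in I\setminus\{i,j\}}\sigma_k\;.
\end{equation}
The uniform average of $(K'_{ij})^2$ over $\sigma_B$ is therefore $\sum_{I\ni i,j}J_I^2$. The identity $\artanh(1/\cosh y)=\ln\coth(y/2)$ completes the proof.

Note that we used (\ref{cond}) only for the submatrix on $C\cup\{i,j\}$. The full system need not satisfy it.

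\head{Checkerboard decimation}
Let us compare with the square-lattice Ising model with coupling $J>0$, in which every second spin is integrated out. Two spins that become nearest neighbors share two integrated-out spins. Summing over the other integrated-out spins merely shifts their biases, and we are left with a plaquette with $\kappa=2\tanh(\beta J)$. For $\kappa<1$ and $r=2$, the first bound in (\ref{Kbound}) is
\begin{equation}
\frac{\kappa^2}{2-\kappa^2}=2(\beta J)^2+O\big((\beta J)^4\big)\;.
\end{equation}
Next-to-nearest neighbors share one such spin, so that $\kappa=\sqrt2\tanh(\beta J)$ and the bound is $(\beta J)^2+O((\beta J)^4)$. The leading terms are exactly the truncated RG couplings computed in \cite[sec.~3.2]{Hohm}.

\section{Restricted Boltzmann Machines and Block Updates}

We finally apply the comparison to the dynamics of Boltzmann machines, beginning with the restricted case.

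\subsection{Visible and Hidden Neurons}

An RBM has visible neurons $v_i$, hidden neurons $h_\alpha$ and the energy
\begin{equation}
E(v,h)=-\sum_{i,\alpha}w_{i\alpha}v_ih_\alpha-\sum_ib_iv_i-\sum_\alpha c_\alpha h_\alpha\;.
\end{equation}
In terms of the rectangular matrix $t_{i\alpha}:=\tanh(\beta w_{i\alpha})$ we have
\begin{equation}
T=\begin{pmatrix}0&t\\t^{\top}&0\end{pmatrix}\;,\qquad\kappa:=\|T\|=\|t\|\;.
\end{equation}
We assume $0<\kappa<1$. The matrix $S$ of Theorem~\ref{main} has the same block form, with $t$ replaced by $\hat t_{i\alpha}=t_{i\alpha}\langle z_iz_\alpha\rangle$. Integrating out the hidden Gaussian variables leaves the quadratic form ${\bf 1}-\hat t\,\hat t^{\top}$ for the visible ones. This has the structure of the leading-order coupling $\beta^2ww^{\top}$ found in \cite[sec.~4.3]{Hohm}. By Theorem~\ref{main} it bounds the surviving variance of any visible observable in the exact effective theory, with no terms neglected.

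An RBM is sampled in \textit{sweeps}: one draws all of $h$ given $v$, and then all of $v$ given $h$. On functions of $v$, a sweep acts by the operator ${\cal P}:=\R_v\R_h$, where the subscript names the layer that is kept.

\begin{theorem}\label{RBM}
For an RBM of any size and with any biases, if $\kappa=\|\tanh(\beta w)\|<1$, then
\begin{equation}\label{RBMbound}
\rho(v,h)\leq\kappa\;,\qquad\Var({\cal P}^kf)\leq\kappa^{4k}\,\Var f
\end{equation}
for every observable $f(v)$ and every $k\geq1$. In particular, the relaxation time (the inverse spectral gap of ${\cal P}$) is at most $1/(1-\kappa^2)$ sweeps.
\end{theorem}

The first inequality is Theorem~\ref{decay} with $r=1$. The second follows from a standard observation \cite{LWK}: ${\cal P}$ is symmetric on functions of $v$, and $\langle f\,{\cal P}f\rangle=\langle(\R_hf)^2\rangle$. On observables with zero mean its eigenvalues therefore lie in $[0,\rho(v,h)^2]$, and the upper end is attained.

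The constant cannot be improved. Equality holds for one visible and one hidden neuron without biases, and it is approached by the dense machines of sec.~\ref{optimal} with $r=1$.

As an example with both signs, take $n$ visible and $n$ hidden neurons with independent weights $\pm1/\sqrt n$, each sign being equally likely. Then $t=\sqrt n\tanh(\beta/\sqrt n)\,w$, and $\|w\|\to2$ almost surely \cite{YBK}. For every $\beta<\frac12$ the relaxation time is thus at most $1/(1-4\beta^2)+o(1)$ sweeps, uniformly in the biases. The spectral-width condition covers $\beta<\frac14$, while conditions on the absolute values of the weights require $\beta=O(n^{-1/2})$.

\head{Learning}
The learning rule for $w_{i\alpha}$ requires the equilibrium value
\begin{equation}
\langle v_ih_\alpha\rangle=\langle f\rangle\;,\qquad f(v):=v_i\tanh\Big(\beta\sum_jw_{j\alpha}v_j+\beta c_\alpha\Big)\;.
\end{equation}
In contrastive divergence \cite{Hinton} one replaces it by the mean $\langle f\rangle_k$ after $k$ sweeps started from the data. If $P_{\rm eff}$ denotes the visible marginal, the error is $\Cov(P_{\rm data}/P_{\rm eff},\,{\cal P}^kf)$. Since $|f|\leq1$, Theorem~\ref{RBM} gives
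\begin{equation}\label{CD}
\big|\langle f\rangle_k-\langle v_ih_\alpha\rangle\big|\leq\kappa^{2k}\sqrt{\Var\big(P_{\rm data}/P_{\rm eff}\big)}\;.
\end{equation}
One may instead average $f$ over $k$ successive sweeps in equilibrium. The covariance of samples $j$ sweeps apart is at most $\kappa^{2j}$, so this average has variance at most $\frac1k\,\frac{1+\kappa^2}{1-\kappa^2}$.

\subsection{Arbitrary Blocks}

Now let $E$ be any energy obeying (\ref{cond}). At each time step we choose a block $C$ with probability $\pi_C$ and resample it given its complement $C^c$. The blocks may overlap, and we set $\pi_*:=\min_i\sum_{C\ni i}\pi_C$. The spectral gap of this dynamics is the minimum, over non-constant $f$, of the left-hand side of
\begin{equation}\label{block}
\frac{\sum_C\pi_C\big(\Var f-\Var(\R_{C^c}f)\big)}{\Var f}\ \geq\ \frac{\sum_C\pi_C\,a_C^{\top}(Q_{CC})^{-1}a_C}{a^{\top}Q^{-1}a}\ \geq\ \pi_*\,\frac{1-\lambda_+}{1-\lambda_-}\;.
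\end{equation}
The first inequality follows from Theorem~\ref{main} and (\ref{G3}). Here it is essential that one Gaussian model serves for all blocks. The second follows because the eigenvalues of $Q$, and hence of $Q_{CC}$, lie in $[1-\lambda_+,1-\lambda_-]$.

If no block contains two neighbors, then $Q_{CC}={\bf 1}$, and the bound improves to $\pi_*(1-\lambda_+)$. For single neurons chosen uniformly this is $(1-\lambda_+)/N$. We thus recover \cite[Theorem 3]{GSZ} and extend it to interactions of any order.

\section{Outlook}

Our results have two limitations. The first is that optimality is meant in the worst case over all machines with a given $\kappa$. A particular model may remain disordered well beyond $\kappa=1$, and we make no claim about its critical point or its exponents. For instance, (\ref{cond}) covers the Sherrington--Kirkpatrick model only for $\beta<\frac12$, whereas methods adapted to that model reach $\beta<1$ \cite{DHMR}.

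The second is that we have compared variances only. The prefactor in (\ref{CD}) can be exponentially large in the number of neurons, so Theorem~\ref{RBM} by itself does not give equilibration in $O(\log N)$ sweeps from an arbitrary configuration. For continuous, strongly log-concave distributions, the Gaussian rate is known to govern relative entropy as well \cite{ALZ}. It is natural to ask whether passing from the visible to the hidden layer of an RBM always contracts relative entropy by the factor $\kappa^2$. Theorem~\ref{RBM} proves this to second order around equilibrium. We leave the general case open.

\appendix

\section{The Limit of Wide Layers}\label{limit}

We consider the deep Boltzmann machine of sec.~\ref{optimal} and define $\phi_k$ as the sum of the neurons in layer $k$, divided by $\sqrt m$. Its Boltzmann weight is
\begin{equation}
W_m(\phi)=\exp\big(\tfrac12\phi^{\top}S^{(m)}\phi\big)\;,\qquad S^{(m)}_{kl}:=m\artanh(S_{kl}/m)\ \longrightarrow\ S_{kl}\;.
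\end{equation}
Let $\langle\,\cdot\,\rangle_0$ denote the average over independent uniform signs, so that
\begin{equation}\label{ratio}
\langle\phi_k\phi_l\rangle=\frac{\langle\phi_k\phi_lW_m\rangle_0}{\langle W_m\rangle_0}\;.
\end{equation}
Under $\langle\,\cdot\,\rangle_0$ the $\phi_k$ are independent and, by the central limit theorem, converge in distribution to standard Gaussian variables. We have to justify passing to the limit in (\ref{ratio}). For $0<s<1$, the inequality $\cosh x\leq e^{x^2/2}$ gives
\begin{equation}\label{subg}
\big\langle e^{s\phi_k^2/2}\big\rangle_0=\int\frac{dx}{\sqrt{2\pi}}\,e^{-x^2/2}\cosh^m\Big(x\sqrt{s/m}\Big)\leq\frac1{\sqrt{1-s}}\;.
\end{equation}
Choose $\kappa<s_0<s<1$ and $p>1$ with $ps_0<s$. For large $m$ we have $\|S^{(m)}\|\leq s_0$, and hence
\begin{equation}
\big((1+|\phi|^2)\,W_m\big)^p\leq{\rm const}\cdot e^{s|\phi|^2/2}\;.
\end{equation}
By (\ref{subg}) the right-hand side has bounded expectation value, so both integrands in (\ref{ratio}) are uniformly integrable. The limit is therefore the second moment for the density proportional to $\exp(-\frac12|\varphi|^2+\frac12\varphi^{\top}S\varphi)$, which is $(Q^{-1})_{kl}$. The means vanish by symmetry, so this is also the limit of the covariance.

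\end{document}
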